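\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fq}{\FF_q}
\newcommand{\ob}{\bar{\omega}}

\begin{document}

\title[Short proofs of bounds of Howe and Lauter]
{Short proofs of some bounds of Howe and Lauter for curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorem of Howe and Lauter on supersingular factors of
Jacobians by comparing the degrees of two isogenies. We then prove their
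bounds $N_4(7)\le 21$ and $N_8(5)\le 29$ without a computer. We also
simplify the arguments with which they exclude two Weil polynomials for a
genus-$12$ curve over $\FF_2$ with $15$ points.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

How many rational points can a smooth, projective, absolutely irreducible
curve of genus $g$ over $\Fq$ have? The maximum is denoted $N_q(g)$. General
upper bounds were found by Weil, Ihara, Serre, and Oesterl\'e
(see~\cite{Serre}), but the tables of van der Geer and van der
Vlugt~\cite{GV} show how often these exceed the best known examples. One way
to close such a gap, introduced by Serre, is to list the possible zeta
functions and then rule them out using the principal polarization of the
Jacobian. Howe and Lauter developed this approach in two
papers~\cite{HL03,HL}.

The second paper does not designate a single main theorem. We take its main
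results to be its general nonexistence theorem~\cite[Thm.~3.1]{HL} and the
two exact values announced in its abstract~\cite[\S7.2]{HL}. (Real Weil
polynomials are defined in Section~\ref{S:gluing}.)

\begin{theorem}[Howe--Lauter]
\label{T:SS}
Let $q=s^2$ with $s\in\ZZ$, and let $h_0$ be a nonconstant ordinary real Weil
polynomial over $\Fq$ with $h_0(2s)$ squarefree. Then for $n>0$, no curve
over $\Fq$ has real Weil polynomial $(x-2s)^nh_0$.
\end{theorem}

\begin{theorem}[Howe--Lauter]
\label{T:values}
We have $N_4(7)=21$ and $N_8(5)=29$.
\end{theorem}

We prove both theorems in full, assuming no result of \cite{HL03}
or~\cite{HL}. As in~\cite{HL}, the lower bounds in Theorem~\ref{T:values}
come from previously known curves.

The original proof of Theorem~\ref{T:SS} reduces to a simple abelian variety,
shows that a localization of its Frobenius order is regular, and then uses
Deligne modules. Rybakov~\cite[Thm.~3.7]{Rybakov} gave a second proof, which
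obtains the regularity from Dedekind's criterion and concludes with Howe's
theory of kernels of polarizations. In Section~\ref{S:SS} we show that the
structure of this order is not needed. The degree of a certain polarization
is a square greater than~$1$, and it divides~$h_0(2s)$.

The original proof of Theorem~\ref{T:values} is a Magma computation. It
enumerates real Weil polynomials and applies a sequence of tests to each, and
one test consults computed tables of short vectors in Hermitian lattices.
In Section~\ref{S:Hermitian} we prove directly the few facts about lattices
that are required. In Section~\ref{S:applications} we replace the enumeration
by Kronecker's theorem when $q=4$, and by one inequality when $q=8$.

The abstract of~\cite{HL} also announces that a genus-$12$ curve over $\FF_2$
with $15$ points has one of three Weil polynomials. There a computation
leaves five candidates, and two are excluded by further arguments. We
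simplify those arguments in Section~\ref{SS:12}, but we have not been able to
replace that computation. We do not treat the other table entries
of~\cite{HL}, its general degree bound for maps to elliptic curves, or its
results on Galois descent and Shafarevich--Tate groups.

\section{Gluing two factors of a Jacobian}
\label{S:gluing}

Let $A$ be an abelian variety of dimension $d$ over $\Fq$, in
characteristic~$p$. Write $F$ for Frobenius, $V=q/F$ for Verschiebung, and
$T=F+V$. The characteristic polynomial of $F$ has the form $f=x^dh(x+q/x)$,
where $h\in\ZZ[x]$ is the \emph{real Weil polynomial} of~$A$. The roots of $h$
lie in $[-2\sqrt q,2\sqrt q]$, and $A$ and $h$ are \emph{ordinary} if
$p\nmid h(0)$. For $a\in\ZZ$ we have
\[ \deg(F-a)=f(a)\qquad\text{and}\qquad \deg(T-a)=h(a)^2. \]
The ring $\ZZ[F,V]$ is central in the semisimple algebra
$(\End A)\otimes\QQ$, so it has no nonzero nilpotents. In particular $T$ is a
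root of the radical of~$h$. Our reference for abelian varieties
is~\cite{Mumford}.

Let $C$ be a curve over $\Fq$ with principally polarized
Jacobian~$(J,\lambda)$. A \emph{splitting} of its real Weil polynomial is a
factorization $h=h_1h_2$ into monic nonconstant polynomials in $\ZZ[x]$ with
no common root. The subvarieties $A_1=h_2(T)J$ and $A_2=h_1(T)J$ then have
real Weil polynomials $h_1$ and~$h_2$. Let $\lambda_i$ be the polarization
induced on~$A_i$, and let $\Delta$ be the finite group scheme $A_1\cap A_2$.
Since $\Delta$ lies in both subvarieties, it is killed by $r(T)$ for every $r$
in the ideal generated by the radicals of $h_1$ and~$h_2$.

The next two lemmas and their proofs are due to Serre~\cite[Thm.~2.4.1]{Serre}
and to Howe and Lauter (\cite[Thm.~1, Lem.~7]{HL03}, \cite[\S7.5]{HL}).

\begin{lemma}
\label{L:square}
For every splitting we have $\Delta=\ker\lambda_1$, and the order $\#\Delta$
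is a square greater than~$1$. In particular, $\Res(h_1,h_2)\ne\pm1$.
\end{lemma}

\begin{proof}
Addition is an isogeny $A_1\times A_2\to J$ whose kernel is the antidiagonal
copy of~$\Delta$. It pulls $\lambda$ back to $\lambda_1\times\lambda_2$,
because $A_1$ and $A_2$ share no isogeny factor. Hence
$\Delta\subseteq\ker\lambda_i$ and
$(\#\Delta)^2=\deg\lambda_1\deg\lambda_2$, so both inclusions are equalities.
The degree of a polarization is a square~\cite[\S16]{Mumford}. If $\Delta$
were trivial then $(J,\lambda)$ would be a product, but the theta divisor of
a Jacobian is irreducible. Finally, $\Res(h_1,h_2)$ kills~$\Delta$.
\end{proof}

\begin{lemma}
\label{L:cover}
Fix a splitting.
\begin{enumerate}
\item If $2\Delta=0$, then $C$ is a double cover of a curve with real Weil
polynomial $h_1$ or~$h_2$.
\item If some $\zeta\in\ZZ[F,V]\subseteq\End A_1$ with $\zeta^2+\zeta+1=0$ is
the identity on~$\Delta$, then $C$ is a triple cover of a curve with real
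Weil polynomial~$h_2$.
\end{enumerate}
Both covers are Galois.
\end{lemma}

\begin{proof}
In case (1) put $\zeta=-1$. The Rosati involution is complex conjugation on
$\ZZ[F,V]$, so $(\zeta,1)$ preserves $\lambda_1\times\lambda_2$. It therefore
descends to an automorphism $\beta$ of $(J,\lambda)$. By Torelli's
theorem~\cite[Thm.~12.1]{Milne}, one of $\pm\beta$ is induced by an
automorphism $\sigma$ of~$C$. In case (2), replacing $\sigma$ by $\sigma^4$
makes the sign positive. The Jacobian of $C/\langle\sigma\rangle$ is
isogenous to the largest abelian subvariety of $J$ on which $\sigma$ acts
trivially.
\end{proof}

\section{Supersingular factors}
\label{S:SS}

Theorem~\ref{T:SS} is the case $h'=1$ of the following statement. The extra
factor $h'$ will be useful in Section~\ref{SS:4}.

\begin{theorem}
\label{T:SSplus}
Let $q=s^2$, and let $C$ be a curve of genus $g$ over $\Fq$ whose real Weil
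polynomial is a product $(x-2s)^nh_0h'$ of monic polynomials in $\ZZ[x]$,
with $n\ge0$. Suppose that $h_0$ is ordinary, that $0<\deg h_0<g$, and that
$\Res(h_0,h')=\pm1$. Then $h_0(2s)$ is not squarefree.
\end{theorem}

\begin{proof}
The integer $h_0(2s)$ is congruent to $h_0(0)$ modulo~$p$, so it is prime
to~$p$. Thus $h_1=h_0$ and $h_2=(x-2s)^nh'$ form a splitting. Since
$(F-s)^2=F(T-2s)$, both $(T-2s)h'(T)$ and $(F-s)h'(T)$ are nilpotent
on~$A_2$, and so vanish there. But $h'(T)$ is an automorphism of~$A_1$, so
$T-2s$ and $F-s$ kill~$\Delta$.

The first of these facts shows that $h_0(2s)$ kills $\Delta$, so $\#\Delta$ is
prime to~$p$. The second shows that $\#\Delta$ divides
\[ \deg\bigl((F-s)|_{A_1}\bigr)=s^{\deg h_0}\,h_0(2s). \]
Therefore $h_0(2s)$ is divisible by $\#\Delta$, which is a square greater
than $1$ by Lemma~\ref{L:square}.
\end{proof}

\begin{remark}
The closest earlier argument is that of~\cite[Cor.~12]{HL03} for
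linear~$h_0$, where one observes that $(F-s)/\ell$ would be an endomorphism of
an elliptic curve with a nonintegral characteristic polynomial.
Rybakov~\cite{Rybakov} also evaluates the Weil polynomial at~$s$, in order to
verify Dedekind's criterion.
\end{remark}

\section{Hermitian lattices}
\label{S:Hermitian}

Howe and Lauter~\cite[\S4]{HL} turn short vectors in Hermitian lattices into
maps of small degree to elliptic curves. We need their method for only one
quadratic order.

\begin{proposition}
\label{P:ec}
Let $E$ be an ordinary elliptic curve over $\Fq$ whose trace $t$ satisfies
$t^2-4q=-7$. Let $C$ be a curve over $\Fq$ whose real Weil polynomial has a
splitting with $h_1=(x-t)^n$. Then $\#C(\Fq)\le2\,\#E(\Fq)$ in each of the
following cases\textup{:}
\begin{enumerate}
\item $n=1$ and $|h_2(t)|\le2$\textup{;}
\item $n\in\{2,3\}$ and $|h_2(t)|\le4$\textup{;}
\item $n=4$, $|h_2(t)|=4$, and $2\Delta\ne0$.
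\end{enumerate}
\end{proposition}

The proof rests on two lemmas, which replace entries
of~\cite[Table~3]{HL}. Let $\omega=(1+\sqrt{-7})/2$ and $R=\ZZ[\omega]$, so
that $\omega\ob=2$ and $\omega+\ob=1$. The triangle $0,1,\omega$ has
circumradius $2/\sqrt7$, so every complex number is within this distance
of~$R$. In particular $R$ is a principal ideal domain.

A \emph{lattice} will mean a free $R$-module $L$ with a positive definite
$R$-valued Hermitian form. The \emph{length} of $v$ is $\langle v,v\rangle$,
and $L^\#$ is the dual of~$L$. The group $L^\#/L$ has order $(\det L)^2$, and
passing to a sublattice of index $i$ multiplies the determinant by~$i$.

We use Hermite's reduction. Choose a basis $e_1,\dots,e_n$ that minimizes the
product of the leading principal minors $d_1,\dots,d_n$ of the Gram matrix,
and put $d_0=1$. For $0<i<n$, project $e_i$ and $e_{i+1}$ orthogonally away
from $e_1,\dots,e_{i-1}$. Their Gram matrix, multiplied by $d_{i-1}$, is a
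matrix $\left(\begin{smallmatrix}d_i&b\\ \bar b&c\end{smallmatrix}\right)$
over $R$ with determinant $d_{i-1}d_{i+1}$. Adding a multiple of $e_i$ to
$e_{i+1}$ reduces $b$ modulo~$d_i$, and exchanging the two vectors replaces
$d_i$ by~$c$. So there are $b\in R$ and $c\in\ZZ$ with
\begin{equation}
\label{E:reduce}
d_{i-1}d_{i+1}+|b|^2=cd_i,\qquad c\ge d_i,\qquad |b|^2\le\tfrac47d_i^2,
\end{equation}
and consequently
\begin{equation}
\label{E:convex}
d_i^2\le\tfrac73\,d_{i-1}d_{i+1}.
\end{equation}

\begin{lemma}
\label{L:rank3}
A lattice of rank $2$ or $3$ and determinant at most $4$ has a vector of
length $1$ or~$2$.
\end{lemma}

\begin{proof}
Neither $5$ nor $13$ is a norm from $R$, since neither is a square
modulo~$7$. Suppose $d_1\ge3$. If $d_2\le4$, then \eqref{E:convex} gives
$d_1=3$ and \eqref{E:reduce} gives $|b|^2=5$. So $d_2\ge5$ and the rank
is~$3$. Now \eqref{E:convex} gives $d_2^3\le(7/3)^3d_3^2<6^3$, whence $d_2=5$
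and $d_1=3$. For $i=2$, \eqref{E:reduce} says that $3d_3+|b|^2=5c\ge25$ with
$|b|^2\le14$. This forces $|b|^2=13$.
\end{proof}

\begin{lemma}
\label{L:rank4}
A lattice $L$ of rank $4$ and determinant $4$ with $2L^\#\not\subseteq L$ has
a vector of length $1$ or~$2$.
\end{lemma}

\begin{proof}
Suppose not. The $\omega$-primary and $\ob$-primary parts of $L^\#/L$ are
isotropic and dual to each other, so both are cyclic of order~$4$. The
preimage of either is a unimodular lattice~$U$, and $L$ is the kernel of a
homomorphism $\chi\colon U\to\ZZ/4\ZZ$.

We first find an orthogonal frame in~$U$. For a sublattice $P$ of $U$ we have
$\det P^\perp\le\det P$, since $U/(P\oplus P^\perp)$ embeds in $P^\#/P$. No
$v\in U$ has length~$1$, for Lemma~\ref{L:rank3} would then apply to
$L\cap v^\perp$. Applying \eqref{E:convex} to $U$ gives
$d_3\le(7/3)^{3/2}<4$. Three uses of Lemma~\ref{L:rank3} now produce
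orthogonal vectors $v_1,v_2,v_3\in U$ of length~$2$. Let $v_4$ generate their
orthogonal complement, and choose $x\in U$ with $\langle x,v_4\rangle=1$. The
vector $2x-\sum_{i\le3}\langle x,v_i\rangle v_i$ lies in $Rv_4$, so the length
of $v_4$ divides~$2$, and therefore equals~$2$.

Next we describe $U$ by binary codes, as is customary (compare~\cite{Chua}).
Identify a word in $\{0,1\}^4$ with the corresponding sum of the~$v_i$. The
span $\Lambda$ of the $v_i$ has index $16$ in $U$, and
$U\subseteq\frac12\Lambda$. So $U$ is generated by $\Lambda$, $X/\omega$, and
$X'/\ob$ for two linear codes $X,X'\subseteq\FF_2^4$ whose dimensions sum
to~$4$. The integrality of $U$ makes these codes dual to each other. Since $U$
has no vector of length~$1$, neither code has a word of weight~$1$, and they
have no common word of weight~$2$. Up to permuting coordinates and exchanging
$\omega$ with~$\ob$, there are two possibilities: $X$ is the code of all words
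of even weight, or $X=\langle1100,0111\rangle$ and
$X'=\langle0011,1110\rangle$. In the respective cases, let $u_1,\dots,u_4$ be
\[ \frac{v_1\pm v_2}{\omega},\ \frac{v_3\pm v_4}{\omega}
   \qquad\text{or}\qquad v_1,\ v_2,\ \frac{v_3\pm v_4}{\ob}. \]
These are orthogonal vectors of length $2$ in~$U$. Their half-sum $w$ is also
in~$U$, since it equals $(v_1+v_3)/\omega$ or
$(v_1+v_2)/\omega+(v_1+v_2+v_3)/\ob$.

Every vector $w-\sum_{i\in I}u_i$ has length~$2$. Thus the $\chi(u_i)$ are
nonzero, and $\chi(w)$ is not one of their subset sums. If some $\chi(u_i)$ is
odd, however, the subset sums fill $\ZZ/4\ZZ$. Otherwise the subset sums are
$0$ and~$2$, and $2\chi(w)=\sum\chi(u_i)=0$. In both cases we have a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:ec}}]
On $E$ we have $\ZZ[F]\cong R$. The abelian varieties isogenous to $E^n$
correspond to the torsion-free $R$-modules of rank~$n$
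(\cite{Deligne}, \cite[Appendix]{LS}), and these are all free, so
$A_1\cong E^n$. Relative to the product polarization, $\lambda_1$ is a
positive definite Hermitian matrix $M$ over~$R$, with kernel $\Delta$ and
degree $(\det M)^2$. As $\Delta$ lies in the kernel of $T-t$ on~$A_2$, we see
that $\det M$ divides~$h_2(t)$. In case (3) the matrix $2M^{-1}$ is not
integral, and so $\det M=4$.

In every case, then, the lattice defined by $M$ has a nonzero vector of length
$d\le2$. This vector is a homomorphism $\psi\colon E\to J$ whose dual
$\psi^\dagger\colon J\to E$ satisfies $\psi^\dagger\psi=d$. Embed $C$ in $J$
using a divisor of degree~$1$, and let $\varphi\colon C\to E$ be the
restriction of~$\psi^\dagger$. Then $\varphi_*=\psi^\dagger$, and dually
$\varphi^*=\psi$, so $\deg\varphi=d\le2$.
\end{proof}

\section{Applications}
\label{S:applications}

Niederreiter and Xing constructed a curve of genus $7$ with $21$ points
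over~$\FF_4$, and van der Geer and van der Vlugt one of genus $5$ with $29$
points over~$\FF_8$; see~\cite{GV}. So Theorem~\ref{T:values} follows from the
next two subsections.

\subsection{Proof that $N_8(5)\le29$}
\label{SS:8}

Suppose $C$ has genus $5$ and at least $30$ points over~$\FF_8$. Write the
roots of its real Weil polynomial as $z_i-5$. Then $z_i\ge5-4\sqrt2>-2/3$, and
$\#C(\FF_8)=34-\sum z_i$, so $\sum z_i\le4$. Put $\phi=z^2-z-1$ and write
\[ \textstyle\prod_i(z-z_i)=z^m\phi^jQ \]
with $Q$ coprime to $z\phi$. Then $Q$ has degree $d=5-m-2j$ and trace at most
$4-j$.

We use an auxiliary function, in the manner of Smyth~\cite{Smyth}:
\[ z^2\,|\phi(z)|\,e^{-2z}<1/5\qquad\text{for } z\ge-2/3. \]
Indeed, the left side is less than $0.19$ at $-2/3$ and tends to $0$ at
infinity. Its local maxima are at the roots $-0.469\ldots$, $0.796\ldots$, and
$2.67\ldots$ of $2z^3-6z^2+z+2$, where it is less than $0.18$. Multiplying
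over the roots of $Q$ gives
\begin{equation}
\label{E:aux}
1\le Q(0)^2\,|\Res(Q,\phi)|\le e^{8-2j}/5^d.
\end{equation}
For $(d,j)=(5,0)$, $(4,0)$, $(3,0)$, $(3,1)$ the right side is less than $1$,
$5$, $24$, $4$, respectively. For $d\le2$, the bounds on the roots and trace
of $Q$ give $|Q(0)|\le4$ directly, and $|Q(0)|\le2$ if $(d,j)=(2,1)$.

If $m=0$, then \eqref{E:aux} leaves $(d,j)=(3,1)$ or $(1,2)$. In the first
case $\Res(Q,\phi)=\pm1$, because $2$ and $3$ are inert in $\QQ(\sqrt5)$. In
the second, $Q$ is $z-1$ or $z-2$, and again $\Res(Q,\phi)=\pm1$. Both cases
contradict Lemma~\ref{L:square}.

Let $E$ be an elliptic curve over $\FF_8$ of trace~$-5$, so that $E$ has $14$
points. The estimates above give $|Q(0)|\le2$ if $m=1$, and $|Q(0)|\le4$ if
$m$ is $2$ or~$3$. Since $\phi(0)=-1$, Proposition~\ref{P:ec} gives
$\#C(\FF_8)\le28$ in these cases.

If $m=4$, then $Q=z-k$ with $1\le k\le4$. For the splitting $z^4\cdot Q$ we
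have $k\Delta=0$, and $A_2$ is an elliptic curve of trace $k-5$. The even
traces of elliptic curves over $\FF_8$ are $0$ and~$\pm4$
\cite[Thm.~4.1]{Waterhouse}, so $k\ne3$. The curve $C$ has too small a genus
to be a double cover of a curve of genus~$4$, and too many points to be a
double cover of a curve with $14-k$ points. So $2\Delta\ne0$ by
Lemma~\ref{L:cover}, and $k=4$. Proposition~\ref{P:ec} again gives
$\#C(\FF_8)\le28$.

If $m=5$, then $\#C(\FF_{64})=20$, which is less than $\#C(\FF_8)$. \qed

\subsection{Proof that $N_4(7)\le21$}
\label{SS:4}

Suppose $C$ has genus $7$ and $22+k$ points over~$\FF_4$, with $k\ge0$, and
let $a_d$ be its number of places of degree~$d$. Write the roots of its real
Weil polynomial as $-y_i-2$, so that $y_i\le2$, and put $H=\prod(y-y_i)$.
Counting points over $\FF_4$, $\FF_{16}$, and $\FF_{64}$ gives
\[ \textstyle\sum y_i=3+k,\quad \sum y_i^2=11-5k-2a_2,\quad
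   \sum y_i^3=3+31k+12a_2+3a_3. \]
Hence
\begin{equation}
\label{E:19}
\textstyle\sum(2-y_i)y_i^2=19-41k-16a_2-3a_3.
\end{equation}
Every term on the left is nonnegative, so $k=0$ and $a_2\le1$.

\begin{lemma}
\label{L:interval}
All roots of $H$ lie in $[-2,2]$.
\end{lemma}

\begin{proof}
Suppose $y_1<-2$. Its term in \eqref{E:19} exceeds $16$, so $a_2=a_3=0$. Then
the first three power sums for $H$ agree with those for
$H_0=(y^2-4)y^2(y-1)^3$, so $\deg(H-H_0)\le3$.

The nonzero values that a polynomial in $\ZZ[y]$ takes at $y_1,\dots,y_7$
multiply to a nonzero integer. In the sum $\sum(y_i-1)^2=12$, the first term
exceeds~$9$. Since $12(3/r)^r<1$ for $r\ge5$, the inequality of arithmetic and
geometric means allows at most four other terms to be nonzero. So two of the
$y_i$ equal~$1$. These two and $y_1$ contribute more than $18$
to~\eqref{E:19}. Since $17(1/r)^r<1$ for $r\ge3$, two of the other four terms
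of \eqref{E:19} vanish. The corresponding roots lie in $\{0,2\}$, and they are
not both~$2$ because $\sum y_i^2=11$. Thus $H$ and $H_0$ have a common factor
of degree~$4$. It follows that $H=H_0$, which has no root below~$-2$.
\end{proof}

By Kronecker's theorem, $H=\prod\Psi_n^{m_n}$, where $\Psi_n$ is the minimal
polynomial of $2\cos(2\pi/n)$. For a polynomial in $y$, let $\alpha$ and
$\beta$ be the sums of $(y^2-y)/2$ and $(y^3-y)/3$ over its roots. Then $H$
has degree~$7$, trace~$3$, and $(\alpha,\beta)=(4-a_2,\,4a_2+a_3)$, so
\begin{equation}
\label{E:ab}
\text{either}\quad\alpha(H)=4,\ \beta(H)\ge0\qquad\text{or}\qquad
\alpha(H)=3,\ \beta(H)\ge4.
\end{equation}
For $n\ge3$, the formula for Ramanujan sums shows that $\Psi_n$ has trace
$\mu(n)$, and that $\alpha=\deg\Psi_n+\mu(n/2)$ and $\beta=\mu(n)+\mu(n/3)$.
Here the M\"obius function is taken to be $0$ at nonintegers. The $\Psi_n$
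with $\alpha\le4$ are therefore the following.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|rr|rrr|rrr|rrrrr|rrrr}
n            &4&6& 1& 3&10& 5&8&14& 2& 7& 9&12&18&15&16&22&24\\ \hline
\text{degree}&1&1& 1& 1& 2& 2&2& 3& 1& 3& 3& 2& 3& 4& 4& 5& 4\\
\text{trace} &0&1& 2&-1& 1&-1&0& 1&-2&-1& 0& 0& 0& 1& 0& 1& 0\\
\alpha       &0&0& 1& 1& 1& 2&2& 2& 3& 3& 3& 3& 3& 4& 4& 4& 4\\
\beta        &0&0& 2& 0& 1&-1&0& 1&-2&-1&-1& 0& 1& 0& 0& 1& 0
\end{array}
\]

Call two indices \emph{adjacent} if one is a prime power times the other. If
distinct indices $m$ and $n$ are not adjacent, then
$\Res(\Psi_m,\Psi_n)=\pm1$. This follows from the identity
$\xi+\xi^{-1}-\eta-\eta^{-1}=\xi^{-1}(1-\xi\eta)(1-\xi\eta^{-1})$, because
$1-\zeta$ is a unit for every root of unity $\zeta$ whose order has two
distinct prime factors.

Let $S=\{n:m_n>0\}$. The degree and trace of $H$ show that $S$ has more than
one element, and Lemma~\ref{L:square} shows that $S$ is connected. This
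excludes $14$, $15$, and~$22$, since any of these together with an adjacent
index gives $\alpha>4$. We will also use Theorem~\ref{T:SSplus} with $s=-2$.
The factor $x-2s$ then corresponds to $\Psi_1=y-2$, and a factor of $H$ is
ordinary when its value at $2$ is odd.

Suppose $5$ or $10$ lies in~$S$. Then $2\notin S$ by~\eqref{E:ab}, and
connectedness forces $m_5=1$. The factor $\Psi_5\Psi_{10}^{m_{10}}$ has even
degree and takes the value $5$ at~$2$. It has resultant $\pm1$ with every
other factor except~$\Psi_1$, and this contradicts Theorem~\ref{T:SSplus}.

Suppose next that $S\subseteq\{1,3,4,6,8\}$. The factor
$\Psi_3^{m_3}\Psi_6^{m_6}$ is nonconstant, because the trace of $H$ is odd. It
is not all of~$H$, because $\alpha(\Psi_3^2\Psi_6^5)=2$. So $m_1\ge1$ by
connectedness. The value of this factor at $2$ is $3^{m_3}$, so $m_3\ge2$ by
Theorem~\ref{T:SSplus}, and hence $m_8=0$. If $m_1=1$, then \eqref{E:ab} gives
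$m_3=3$ and the trace gives $m_6=4$, which makes the degree too large. So
$m_1=m_3=2$.

In the remaining case, $S$ contains some $n\in\{2,7,9,12,16,18,24\}$, and
\eqref{E:ab} gives $\alpha(H)=4$. Then $H/\Psi_n$ consists of powers of
$\Psi_4$ and~$\Psi_6$, together with a single $\Psi_1$ or $\Psi_3$ when
$\alpha(\Psi_n)=3$. If $3\in S$, the trace gives $m_6\ge4$, so
$\deg\Psi_n\le2$; since $\beta(H)\ge0$, we get $n=12$. If $3\notin S$, the
trace gives $6\in S$, so $n$ must be adjacent to~$6$. Now $n\ne18$ because
$\{1,4,6,18\}$ is disconnected, so $n$ is $2$, $12$, or~$24$.

The trace and degree determine $m_6$ and $m_4$. We are left with five
polynomials, all with $a_2=0$, and we write each with a splitting:
\[ \Psi_4^2\cdot\Psi_1^2\Psi_3^2\Psi_6,\quad
   \Psi_{12}\cdot\Psi_3\Psi_6^4,\quad
   \Psi_6\cdot\Psi_1\Psi_4^3\Psi_{12},\quad
   \Psi_6^3\cdot\Psi_{24},\quad
   \Psi_6^3\cdot\Psi_1\Psi_2\Psi_4^2. \]
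Here $\Psi_2=y+2$, $\Psi_3=y+1$, $\Psi_4=y$, $\Psi_6=y-1$, $\Psi_{12}=y^2-3$,
and $\Psi_{24}=y^4-4y^2+1$.

In the first four cases the ideal generated by the two radicals contains~$2$.
So $C$ is a double cover of a curve $D$ belonging to one of the two factors,
and $D$ has genus at most $4$ by the Riemann--Hurwitz formula. In the first
three cases this forces $D$ to belong to the first factor, so $D$ has at most
$9$ points and $C$ has at most~$18$. In the fourth case $D$ has genus $3$ and
$14$ points, or genus $4$ and $13$ points. No rational point of $D$ is inert,
as $a_2=0$, so $6$ or $4$ of them ramify. But the different has degree $4$
or~$0$, respectively.

In the fifth case Proposition~\ref{P:ec} applies with $t=-3$, $n=3$, and
$|h_2(t)|=3$. It gives $\#C(\FF_4)\le16$. \qed

\subsection{Curves of genus $12$ over $\FF_2$}
\label{SS:12}

The computation in~\cite[\S7.5]{HL} leaves five real Weil polynomials for a
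genus-$12$ curve over $\FF_2$ with $15$ points. Given that list,
\cite[Thm.~7.1]{HL} follows from the next proposition. The proof in~\cite{HL}
computes class numbers and maximal orders of three CM fields for the first
polynomial, and the polarization obstruction of a $12$-dimensional isogeny
class for the second. We work only with the factor that the two polynomials
share.

\begin{proposition}[Howe--Lauter]
\label{P:12}
Let $u=x^4+5x^3+5x^2-5x-5$. No curve over $\FF_2$ has real Weil polynomial
$uh_2$, where $h_2$ is either of
\begin{gather*}
(x^2+x-1)^2(x^4+5x^3+4x^2-10x-11),\\
(x^3+3x^2-3)(x^5+4x^4+x^3-9x^2-5x+3).
\end{gather*}
\end{proposition}

We need a special case of Howe's criterion~\cite[\S11]{Howe95}. The comparison
of a complex sign with a congruence modulo $4$ is his; here the sign can be
read off from a signature.

\begin{lemma}
\label{L:nopp}
An abelian variety $A$ over $\FF_2$ with real Weil polynomial $u$ has no
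principal polarization.
\end{lemma}

\begin{proof}
The endomorphism $\delta=F-V$ is an automorphism, because $\delta^2=T^2-8$ and
$u(\sqrt8)\,u(-\sqrt8)=99^2-8\cdot35^2=1$. Since $A$ is ordinary, it has a
canonical lift over~$\ZZ_2$, to which its endomorphisms and polarizations lift
(Serre--Tate; see~\cite{Deligne}). On the tangent space $W$ of the lift, $T$
has characteristic polynomial $u$ and $F$ vanishes modulo~$2$. So on $W$ we
have
\[ \det\delta=\det(2F-T)\equiv u(0)\equiv-1\pmod4. \]

Now embed $\ZZ_2$ in~$\CC$. A principal polarization would give a unimodular
Riemann form $B$ on the first homology group, with $F$ adjoint to~$V$. The
form $B(\delta x,y)$ is then symmetric and unimodular, and it is even because
$B(\delta x,x)=2B(Fx,x)$. So its signature is divisible
by~$8$~\cite[Ch.~V]{Course}. The space $W\otimes\CC$ is the orthogonal sum of
the four eigenlines of~$T$, and $\delta$ acts on these by imaginary
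scalars~$it_j$. The signature is $\pm2\sum\sgn t_j$, so an even number of the
$t_j$ are negative, and $\det\delta=\prod t_j>0$. As
$|\det\delta|^2=\deg\delta=1$, we get $\det\delta=1$, contrary to the
congruence.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:12}}]
Suppose there is such a curve $C$, and take the splitting with $h_1=u$.

In the first case, the quartic factor of $h_2$ is $u-(x+2)(x+3)$. It is a unit
modulo $u$ because $u(-2)=u(-3)=1$. So $T^2+T-1$ kills~$\Delta$. Put
$\rho=5x^3+11x^2-5x-9$. Modulo $x^2+x-1$ we have $xu\equiv-3$ and
$\rho\equiv-6x-3$, so $3$ and $\rho(T)$ also kill~$\Delta$. Moreover,
\[ (x^2-8)\rho^2+3=u\cdot(25x^4-15x^3-179x^2+15x+129), \]
and $x\rho\equiv u+1\pmod2$. Hence on $A_1$ the endomorphism $(2F-T)\rho(T)$
has square $-3$ and equals $1+2\zeta$ for some $\zeta\in\ZZ[F,V]$. (Up to
conjugation, $\zeta$ is the cube root of unity used in~\cite{HL}.) Since
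$\zeta-1=3\zeta-(1+2\zeta)$ kills~$\Delta$, Lemma~\ref{L:cover} makes $C$ a
triple cover of a curve of genus~$8$. This is impossible for a curve of
genus~$12$.

In the second case, $u=\Psi_{30}(x+1)$ and $x^3+3x^2-3=\Psi_{18}(x+1)$, while
the quintic factor equals $(x-1)u+(x-2)\Psi_5(x+1)$. Neither $18$ nor $5$ is
adjacent to~$30$, so $h_2$ is a unit times $x-2$ modulo~$u$. Thus $\Delta$
lies in the kernel of $2-T$ on~$A_1$, which has order $u(2)^2=61^2$. By
Lemma~\ref{L:square}, $\ker\lambda_1=\Delta$ is this entire kernel. All roots
of $u$ are less than~$2$, so $\lambda_1\circ(2-T)^{-1}$ is a principal
polarization of~$A_1$. This contradicts Lemma~\ref{L:nopp}.
\end{proof}

\end{document}
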